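\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Lagrangian caps and the Seifert genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Legendrian knot of Seifert genus $g\geq2$ in $(S^3,\xi_{std})$ has an exact Lagrangian cap once it has been stabilized at least $2g-1$ times with each sign, provided the result has rotation number zero. This number is optimal for every $g$. When $\tb\geq2$ and the Seifert and slice genera agree, we determine exactly which stabilizations have an exact cap. A single stabilization is enough if the result has $\rot=0$ and $\tb\leq-2g-100\sqrt g$.
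\end{abstract}
\maketitle

\section*{Introduction}

A \textit{Lagrangian cap} of a Legendrian knot $K\subset(S^3,\xi_{std})$ is a compact, connected, oriented, embedded Lagrangian surface $L\subset\R^4\setminus B^4$ with boundary $K$. Chantraine's formulas \cite{Cha} give $\rot(K)=0$ and $\tb(K)=\chi(L)$. The genus of $L$ is at least the slice genus $g_4(K)$, so a knot with a cap satisfies
\begin{equation}\label{nec}
\rot(K)=0,\qquad \tb(K)\leq1-2g_4(K).
\end{equation}
If the cap is exact, then the Chekanov--Eliashberg algebra of $K$ is also acyclic \cite{DR1}. This last condition holds for every stabilized knot.

Lin \cite{Lin} proved that every Legendrian knot acquires an exact cap after sufficiently many stabilizations. His construction spends two stabilizations at each crossing of a front, so the number it needs is unbounded among knots of a fixed genus. We replace it by the optimal bound in terms of the genus. Throughout, $g$ is the Seifert genus of $K$, and $S_\pm$ is the stabilization that changes $\rot$ by $\pm1$.

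\begin{theorem}\label{A}
Let $K$ be a Legendrian knot with $g\geq2$, and let $K'=S_+^aS_-^bK$ have rotation number zero. If $a,b\geq2g-1$, then $K'$ has an exact Lagrangian cap.
\end{theorem}

The number $2g-1$ cannot be lowered for any $g$. The torus knot $T(2,2g+1)$ has $g_4=g$ and a representative with $\tb=2g-1$ and $\rot=0$, and for this representative \eqref{nec} forces $a=b\geq2g-1$. For knots with non-negative $\tb$ we prove a more precise statement.

\begin{theorem}\label{B}
Let $K'=S_+^aS_-^bK$ have rotation number zero. Then $K'$ has an exact Lagrangian cap in each of the following cases:
\begin{itemize}
\item[(a)] $\tb(K)\geq2$ and $\tb(K')\leq1-2g$;
\item[(b)] $\tb(K)\geq0$ and $\tb(K')\leq-1-2g$.
\end{itemize}
\end{theorem}

Positive torus knots have $g_4=g$ \cite{KM}, and all their Legendrian representatives are stabilizations of one with $\tb=2g-1$ \cite{EH}. Comparing (a) with \eqref{nec} therefore gives a classification.

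\begin{cor}
If $\tb(K)\geq2$ and $g_4(K)=g$, then a stabilization of $K$ has an exact Lagrangian cap if and only if it satisfies \eqref{nec}. In particular, a Legendrian positive torus knot of genus $g\geq2$ has an exact Lagrangian cap if and only if $\rot=0$ and $\tb\leq1-2g$.
\end{cor}

When $\tb$ is very negative, the number of stabilizations stops mattering.

\begin{theorem}\label{C}
Let $K'$ be a Legendrian knot of genus $g\geq1$ that has been stabilized at least once, with either sign. If $\rot(K')=0$ and $\tb(K')\leq-2g-100\sqrt g$, then $K'$ has an exact Lagrangian cap.
\end{theorem}

By \eqref{nec}, the leading term $-2g$ is optimal. We do not know whether the square root is needed, or whether $g$ can be replaced by $g_4$ in Theorems \ref{B} and \ref{C}; see Section \ref{further}.

\begin{remark}
In higher dimensions, caps of loose Legendrians satisfy an $h$-principle \cite{EM}. In dimension four, Dimitroglou Rizell \cite{DR3} makes totally real concordances Lagrangian after an unspecified number of stabilizations, and Etnyre and Leverson \cite{EL} realize ribbon cobordisms after stabilizing. Guadagni \cite{Gua} counts stabilizations that suffice to reverse certain decomposable cobordisms. The non-orientable problem is studied in \cite{CT}. We know of no earlier bound for orientable caps that depends only on the genus.
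\end{remark}

We work in the symplectization $(0,\infty)_\rho\times S^3$, with Liouville form $\lambda=\rho\,\alpha_{std}$. A \textit{cap} of an oriented Legendrian link $\Lambda$ is a connected, oriented, embedded Lagrangian that agrees with the cylinder over $\Lambda$ below some level and is compact above it. It is \textit{exact} if $\lambda$ restricts to an exact form; we use this notion only for knots. The Liouville flow identifies this setting with the one above. Legendrian isotopies give exact concordances \cite{Cha}, so the existence of a cap, or of an exact cap, depends only on the Legendrian isotopy class.

The proofs rest on two properties of zigzags. A zigzag can be carried through a cap from one boundary component to another, and a single zigzag is enough to make a cap of a knot exact. We can thus ignore exactness and treat zigzags as a common supply, which we spend and recover while cutting a convex Seifert surface into disks.

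Section \ref{zig} proves these two properties. Section \ref{moves} describes the moves on convex surfaces, and Section \ref{crit} derives a criterion for the existence of a cap. Section \ref{min} constructs caps of genus exactly $g$ and completes the proofs of Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section \ref{single}, and Section \ref{further} lists what remains open.

\section{Reduction to non-exact caps}\label{zig}

This section proves the following two statements. Here and below $\sigma$ denotes a sign.

\begin{prop}\label{migrate}
Let $A$ and $B$ be components of a Legendrian link $\Lambda$. If the link obtained by applying $S_\sigma$ to $A$ has a cap, then the link obtained by applying $S_\sigma$ to $B$ has a diffeomorphic cap.
\end{prop}

\begin{prop}\label{exact}
If a stabilized Legendrian knot has a cap, then it has an exact cap.
\end{prop}

The first is in the spirit of the transport of conical points in \cite{EM}. The second uses the positive loop obtained by rotating a zigzag \cite{CFP}. Positive loops were used to correct periods in \cite{DR2}, in the overtwisted setting.

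We start with a local model. Fix a Legendrian arc
\[
Z=\{(x(u),y(u),z(u))\}\subset(\R^3,dz-y\,dx)
\]
whose front is a single zigzag, which equals the $x$-axis for $|x|\geq1$, and on which $|y|,|z|<1/10$. We choose it so that
\begin{equation}\label{pos}
y+h'(x)>0\ \text{ on $Z$, for some smooth function $h$ of period $6$.}
\end{equation}
To do so, take a Z-shaped front with non-negative slopes, equal to $z=0$ for $x\leq-1$ and to $z=-1$ for $x\geq0$. Add a function $\phi(x)$ that rises from $0$ to $1$ over $[0,1]$, and put $h=x/6-\phi$ on $[-3,3]$. Then multiply $y$, $z$ and $h$ by a small constant.

By a \textit{chart} for $\Lambda$ we mean a Darboux box $V=\{|x|<3,\ |y|,|z|<1\}$ that meets $\Lambda$ in the $x$-axis. We choose the contact form to be $dz-y\,dx$ on $V$. Inserting $Z$ is a stabilization, whose sign depends only on whether $\partial_x$ agrees with the orientation of $\Lambda$. The coordinates $p_x=\rho y$ and $p_\rho=z$ identify the symplectization of $V$ with an open set in the cotangent bundle of the $(x,\rho)$-plane, and
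\[
\lambda=d(\rho p_\rho)-\lambda_{can},\qquad \lambda_{can}=p_x\,dx+p_\rho\,d\rho.
\]
For a function $\eps(\rho)$ with $\eps>0$ and $\eps'>0$, put
\[
W_\eps=\{(x,\rho,p_x,p_\rho)=(x(u),\ \rho,\ \eps(\rho)y(u),\ \eps'(\rho)z(u))\}.
\]
On this surface $\lambda_{can}=d(\eps z)$, so it is Lagrangian. It is embedded, because each slice $\rho=\mathrm{const}$ is the image of $Z$ under a linear isomorphism. It equals the zero section for $|x|\geq1$. For $0<\kappa\leq1$, the surface $W_{\kappa\rho}$ is the cylinder over a rescaled copy of $Z$. For small $\kappa$ we fix a function $\eps_\kappa$ with
\[
\eps_\kappa=\kappa\rho\ \text{ for }\rho\leq2,\qquad \eps_\kappa=\rho\ \text{ for }\rho\geq3,\qquad 0<\eps_\kappa\leq\rho,\qquad 0<\eps_\kappa'\leq10.
\]
Then $W_{\eps_\kappa}$ lies in the symplectization of $V$.

\begin{proof}[Proof of Proposition \ref{migrate}]
Choose disjoint charts $V_A$ and $V_B$ at $A$ and $B$ in which inserting $Z$ has sign $\sigma$. We may assume that the given cap $L$ is cylindrical for $\rho\leq5$, where it equals $W_\rho$ over $V_A$. Delete the part of $W_\rho$ over the rectangle $\{|x|\leq2,\ 2\leq\rho\leq4\}$, and replace the part with $\rho<2$ by the zero section. The result $L^\circ$ is a connected, oriented, embedded Lagrangian, diffeomorphic to $L$ minus a disk.

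Embed the strip $[-\frac32,\frac32]\times(0,2)$ in $L^\circ$ so that its coordinates $(x,\rho)$ agree with those of $V_B$ for $\rho$ near $0$, and with those of $V_A$ for $\rho$ near $2$. This is possible because $L^\circ$ is connected and $dx\wedge d\rho$ has the same sign in both charts, relative to the orientation of $L^\circ$. By the relative Weinstein neighborhood theorem, the cotangent coordinates near the two ends extend over the compact middle part of the strip. They extend to a neighborhood that meets $L^\circ$ only in the zero section and avoids the part $\{|x|\leq1,\ 2\leq\rho\leq4\}$ of the symplectization of $V_A$.

For small $\kappa$, the surface $W_{\kappa\rho}$ fits in these coordinates along the whole strip. Replace the strip by $W_{\kappa\rho}$, and fill the rectangle with $W_{\eps_\kappa}$. The two pieces match at $\rho=2$. We obtain an embedded Lagrangian diffeomorphic to $L$, whose negative end has a zigzag on $B$ instead of $A$.
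\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Let $L$ be a cap and $c\subset L$ an oriented simple closed curve. We show how to change $[\lambda|_L]\in H^1(L;\R)$ by an arbitrary multiple of the class given by intersection with $c$, without changing the Legendrian isotopy class of the end. Since $L$ has one end, its intersection form is nondegenerate. Applying this in turn to curves forming a basis of $H_1(L)$ therefore makes $L$ exact.

As before, assume that $L$ is cylindrical for $\rho\leq5$ and equals $W_\rho$ in a chart. Let $L_\kappa$ be obtained by replacing $W_\rho$ with $W_{\eps_\kappa}$ for $\rho\leq3$. This does not change the periods of $\lambda$. By \eqref{pos}, there are constants with $0<m\leq y+h'(x)\leq M$ on $Z$. Fix $\rho_0>0$ with $4\rho_0M<m$.

Isotope $c$ so that it crosses the strip $\{|x|\leq2,\ \rho\leq4\}$ of $L$ exactly once, along $\rho=1/2$. Take a band along the part of $c$ outside this strip, and close it up with the rectangle $[-2,2]\times[\rho_0,1]$ of the zero section. This gives a Lagrangian annulus $C$, on which $(x,\rho)$ extend to coordinates in $\R/6\Z\times[\rho_0,1]$. Extend the cotangent coordinates to a neighborhood
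\[
N=\{|p_x|,|p_\rho|<\eta\}\subset T^*C.
\]
If first $\eta$ and then $\kappa$ are small, $L_\kappa\cap N$ is the annulus $W_{\kappa\rho}$, where $Z$ is now regarded as a closed curve over $\R/6\Z$.

Choose a function $\psi(\rho)$ that vanishes near $\rho_0$ and $1$ and equals $\rho$ on $[2\rho_0,\frac12]$. Translate $L_\kappa\cap N$ along the fibers by the exact form $d(\kappa\,\psi(\rho)h(x))$. For small $\kappa$ the result stays in $N$. It is embedded and has the same periods. Over $2\rho_0\leq\rho\leq\frac12$ it satisfies
\[
p_x=\kappa\rho\,\bigl(y(u)+h'(x(u))\bigr).
\]
So on each arc $u=\mathrm{const}$, the function $p_x$ increases through the whole of the nonempty interval $I=(2\kappa\rho_0M,\ \kappa m/2)$.

Let $f$ be any smooth function with compact support in $I$. Apply the symplectomorphism
\[
\Psi(x,\rho,p_x,p_\rho)=(x+f(p_x),\rho,p_x,p_\rho)
\]
of $N$ to the part of the surface with $2\rho_0\leq\rho\leq\frac12$. It is the identity near the boundary of this part, and it preserves $\rho$. The result is thus a smooth embedded Lagrangian. Since $\Psi^*\lambda_{can}=\lambda_{can}+p_xf'(p_x)\,dp_x$ and $\lambda+\lambda_{can}$ is closed on $N$, the integral of $\lambda$ along an arc crossing the annulus changes by
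\[
-\int_Ip\,f'(p)\,dp=\int_If(p)\,dp.
\]
This number is arbitrary.
\end{proof}

\begin{defn}
Let $t=(t_+,t_-)$ be a pair of non-negative integers. A nonempty Legendrian link is \textit{$t$-cappable} if it has a cap after $t_+$ positive and $t_-$ negative stabilizations.
\end{defn}

By Proposition \ref{migrate}, it does not matter which components are stabilized. Accordingly we write $S_\sigma\Lambda$ without naming the component. By Proposition \ref{exact}, if a knot $K$ is $t$-cappable and $t\neq0$, then $S_+^{t_+}S_-^{t_-}K$ has an exact cap.

\section{The moves on convex surfaces}\label{moves}

We describe fronts by words, read from left to right, with strands numbered from the top. The letters $\ell_i$, $r_i$ and $c_i$ denote a left cusp, a right cusp and a crossing between strands $i$ and $i+1$. Let $U$ be the unknot with $\tb=-1$. We write $\Lambda\to\Lambda'$ if $\Lambda'$ is obtained from $\Lambda$ by Legendrian isotopies (denoted $\sim$), \textit{$0$-handles}, which add a split copy of $U$, and oriented \textit{$1$-handles}, which erase a subword $r_i\ell_i$.

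These moves are realized by Lagrangian cobordisms with negative end $\Lambda$ and positive end $\Lambda'$ \cite{BST,EHK}. Zigzags can be placed away from any one handle. Hence, if $\Lambda\to\Lambda'$ with $\Lambda$ nonempty and $\Lambda'$ is $t$-cappable, then so is $\Lambda$.

The next two lemmas are variants of known constructions; compare \cite{Lin,SVW} for the first and \cite{DR2} for the second.

\begin{lemma}\label{front}
Suppose that two oriented Legendrian links agree outside a Darboux box, in which their fronts are $c_1$ and $r_1\ell_1$. Then each is obtained from a single stabilization of the other by one $1$-handle and isotopies in the box.
\end{lemma}

\begin{proof}
The words $c_1\ell_3r_2$ and $r_1\ell_1\ell_2r_1$ are stabilizations of $c_1$ and $r_1\ell_1$. The first and second Legendrian Reidemeister moves give
\begin{gather*}
c_1\ell_3r_2\sim\ell_3c_1r_2\sim(\ell_3c_2r_3)\,\ell_3c_1r_2\to\ell_3c_2c_1r_2\sim\ell_3r_1\sim r_1\ell_1,\\
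r_1\ell_1\ell_2r_1\sim r_1\ell_1(\ell_3c_2c_3)r_1\sim r_1\ell_1(\ell_1c_2r_1)c_1\sim r_1\ell_1c_1\to c_1.
\end{gather*}
Each handle joins the two different arcs of the tangle, and the orientations at the four endpoints are unchanged. So both handles are oriented.
\end{proof}

\begin{lemma}\label{base}
The union of a Legendrian knot $J$ and an oppositely oriented small Reeb push-off of $J$ has a cap that is an annulus. A split union of copies of $U$ is $(k,k)$-cappable for every $k\geq0$.
\end{lemma}

\begin{proof}
Near $J$ the contact form is $dz-y\,dx$ with $x\in S^1$. On $\{y=0\}$ we have $\lambda=\rho\,dz$. So the product of $S^1$ with any embedded curve in the $(\rho,z)$-plane is Lagrangian. A curve with two ends of the form $z=\mathrm{const}$, $\rho\to0$, gives the annulus.

Inserting $r_1\ell_1$ between the two parallel strands turns this link into a long thin copy of $U$. The link is thus obtained from $U$ by a $1$-handle, so $U$ has a cap. Split copies of $U$ merge into one by $1$-handles. Finally, there is a Lagrangian cobordism from $S_+S_-K$ to $K$ for every knot $K$ \cite[Lemma 1]{Lin}.
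\end{proof}

By a \textit{convex surface} we mean a compact oriented convex surface $F\subset S^3$ with Legendrian boundary and no closed components. Its dividing set $\Gamma$ cuts it into positive and negative \textit{regions}. We write $\chi_\sigma(F)$ for the total Euler characteristic of the regions of sign $\sigma$. A \textit{bigon} is a disk region adjacent to exactly one dividing arc. A \textit{standard disk} is a convex disk with a single dividing arc; its boundary is a copy of $U$.

We use the following standard facts \cite{Gir,Kan,Hon,EH}. Legendrian corners at points where the surface is tangent to $\xi$ are rounded in the usual way.

\begin{itemize}
\item[(C1)] If the twisting of $\xi$ relative to a surface is non-positive along each Legendrian boundary component, then the surface can be made convex by a $C^0$-small perturbation fixing the boundary. If $\Gamma$ contains $m$ arcs, then
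\[
\tb(\partial F)=-m,\qquad\chi_+-\chi_-=\rot(\partial F),\qquad\chi_++\chi_-=\chi(F)+m.
\]
\item[(C2)] Every component of $F$ meets $\Gamma$. Since $\xi_{std}$ is tight, no closed component of $\Gamma$ bounds a disk.
\item[(C3)] A system of arcs and curves transverse to $\Gamma$ is \textit{nonisolating} if every component of its complement meets $\Gamma$. Such a system can be made Legendrian by an isotopy of $F$ through convex surfaces in a small neighborhood of $F$, preserving $\partial F$ and $\Gamma$.
\item[(C4)] Suppose that a nonisolating arc cuts a half-disk $D$ off $F$, and that $D\cap\Gamma$ is a single arc. Realize the cutting arc by (C3), and put $F'=F\setminus D$. If $D\cap\Gamma$ has both ends on $\partial F$ and bounds a bigon of sign $\sigma$, then $\partial F=S_\sigma\partial F'$. If it has both ends on the cutting arc, and $D$ meets $\partial F$ in a region of sign $\sigma$, then $\partial F'=S_\sigma\partial F$. We call the second case a \textit{finger move}.
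\item[(C5)] A region $X$ that is not a disk can be \textit{folded}. This is a perturbation of $F$, fixing $\partial F$, that creates two closed dividing curves parallel to an essential curve of $X$. That curve is either nonisolating or a component of $\partial F$ disjoint from $\Gamma$, and one of these always exists. Folding changes neither $\chi_\pm$ nor the disk regions.
\end{itemize}

\begin{lemma}\label{cut}
Let $\delta$ be a nonisolating arc in a region of sign $\sigma$, with ends on $\partial F$. The surface $F'$ obtained by cutting along $\delta$ can be realized near $F$ as a convex surface with dividing set $\Gamma$, in such a way that
\[
S_\sigma\partial F\to\partial F'\qquad\text{and}\qquad S_{-\sigma}\partial F'\to\partial F,
\]
each by one $1$-handle. Once $\delta$ is Legendrian, the construction takes place in an arbitrarily small neighborhood of $\delta$.
\end{lemma}

\begin{proof}
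Make $\delta$ Legendrian, and extend $F$ slightly past its boundary. Near $\delta$, an invariant neighborhood of $F=\{z_0=0\}$ has contact form $dz_0+\beta$, where $d\beta$ is an area form on the surface. Choose coordinates on the surface with
\[
d\beta=dx\wedge dy,\qquad F=\{|y|\leq1\},\qquad\delta=\{x=0,\ |y|\leq1\}.
\]
Then $\beta=df-y\,dx$ with $f|_\delta=0$. For $z=z_0+f$, the contact form is $dz-y\,dx$, and the front of $\partial F$ is the crossing $z=\pm x$.

Replace this crossing by two cusps facing each other, with branches $z=\pm\varphi(|x|)$. Here $\varphi(s)=s$ except for small $s$, and away from the cusp $\varphi'$ is positive and at most slightly larger than $1$. The new link projects diffeomorphically onto the boundary of a copy of the cut surface, inside the extension of $F$. It therefore bounds a graph over that copy. This graph is transverse to the contact vector field $\partial_{z_0}$, so it is convex with the same dividing set.

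Lemma \ref{front} gives both cobordisms. The cut raises $\chi_\sigma$ by one, so $\rot(\partial F')=\rot(\partial F)+\sigma$. Handles preserve $\rot$, and this determines the signs.
\end{proof}

\begin{defn}
A \textit{position} is a pair $(F,t)$, where $F$ is a convex surface and $t$ is a pair of non-negative integers, the numbers of \textit{spare zigzags}. The position is \textit{good} if $\partial F$ is $t$-cappable. Its \textit{excesses} are $e_\sigma=t_\sigma+\chi_\sigma(F)$.
\end{defn}

If $F$ is a Seifert surface of genus $g$ for $K$, and $K'=S_+^{t_+}S_-^{t_-}K$, then (C1) gives
\begin{equation}\label{excess}
e_+-e_-=\rot(K'),\qquad e_++e_-=1-2g-\tb(K').
\end{equation}
We use four moves on positions. Each is allowed only if every component of the resulting surface meets the dividing set.
\begin{itemize}
\item \textit{Puncture.} Remove a small disk centered at a point of $\Gamma$.
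\item \textit{Cut.} If $t_\sigma\geq1$, cut along an arc in a region of sign $\sigma$ and lower $t_\sigma$ by one.
\item \textit{Collect.} Remove a bigon of sign $\sigma$ as in (C4) and raise $t_\sigma$ by one.
\item \textit{Delete.} If $t\neq0$, remove a neighborhood of a dividing arc.
\end{itemize}

\begin{prop}\label{game}
The moves preserve $e_+$ and $e_-$. If a move leads to a good position, then the original position is good. A position with $e_+=e_-$ whose surface is a union of standard disks is good.
\end{prop}

\begin{proof}
For a puncture, make the boundary of the small disk Legendrian. The disk is then standard, so the move is a $0$-handle. Cutting is Lemma \ref{cut}, and collecting is (C4). To delete a dividing arc $\gamma$, choose $\sigma$ with $t_\sigma\geq1$ and cut along a parallel copy of $\gamma$ on its side of sign $\sigma$. Now $\gamma$ bounds a bigon of sign $\sigma$, which we collect. In each case the excesses are unchanged. The last assertion follows from Lemma \ref{base}, since then $t_+=t_-$.
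\end{proof}

\section{A capping criterion}\label{crit}

The \textit{graph} of $F$ has a vertex for each region and an edge for each component of $\Gamma$. The \textit{demand} of a region $X$ is $\max(0,-\chi(X))$. Let $d_\sigma(F)$ be the total demand of the regions of sign $\sigma$, and $n_\sigma(F)$ the number of disks among them. Thus $\chi_\sigma=n_\sigma-d_\sigma$.

\begin{lemma}\label{demand}
A convex Seifert surface of genus $g\geq1$ has $d_++d_-\leq2g-1$.
\end{lemma}

\begin{proof}
If all regions are disks, the left side is zero. Otherwise, root a spanning tree of the graph at a region that is not a disk. The edge from a disk region to its parent is an arc, by (C2). So $n_++n_-\leq m$, and (C1) gives the claim.
\end{proof}

Two combinations of moves will be used repeatedly. First, if $t\neq0$, we can \textit{reduce a component to a tree}: puncture each closed dividing curve once, and then delete the edges outside a spanning tree. The topology of the regions does not change, and afterwards every boundary circle of every region meets $\partial F$.

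Second, we can \textit{peel} a leaf $X$ of sign $\sigma$ from a tree with at least two edges. Cut $X$ to a disk along $1-\chi(X)$ non-separating arcs, and then collect the resulting bigon. This requires $t_\sigma\geq1-\chi(X)$, and it adds $\chi(X)$ to $t_\sigma$.

\begin{prop}\label{criterion}
Let $(F,t)$ be a position.
\begin{itemize}
\item[(i)] If $F_0$ is a component of $F$ and $t_\sigma\geq d_\sigma(F_0)+1$ for both signs, then moves on $F_0$ turn it into a standard disk.
\item[(ii)] The same holds if $F_0=F$, $e_+=e_-\geq1$, $t_+\geq d_+\geq1$ and $t_-\geq d_-+1$.
\end{itemize}
\end{prop}

\begin{proof}
Reduce $F_0$ to a tree, and peel leaves until one edge remains. Then cut the last two regions to disks. Peeling a region lowers $t_\sigma$ by at most its demand. So in case (i), when we reach a region $X$ of sign $\sigma$, the number $t_\sigma$ still exceeds the demand of $X$, as required.

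In case (ii), arrange that one of the last two regions is a positive region $X_0$ of nonzero demand. Its unpaid demand supplies the extra positive zigzag needed at each peeling. The final cuts only lower $t$, and by Proposition \ref{game} they end at $t=(e_+-1,e_--1)$. This pair is non-negative, so they can be made as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Stabilize $K$ to a knot with $\tb=0$, and take a convex Seifert surface $\Sigma$ of genus $g$ for it. There are no dividing arcs, and hence no disk regions. The position $(\Sigma,(d_++1,d_-+1))$ has $e_+=e_-=1$. It is good by Propositions \ref{criterion}(i) and \ref{game}. By \eqref{excess}, the stabilization of $K$ with $\rot=0$ and $\tb=-1-2g$ has a cap.

The knot $K'$ is obtained from this one by a power of $S_+S_-$. It has a cap by \cite[Lemma 1]{Lin}, and an exact cap by Proposition \ref{exact}.
\end{proof}

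\section{Caps of minimal genus}\label{min}

A position that ends in standard disks has positive excess, so its cap has genus at least $g+1$. To reach genus $g$, we start instead from the annulus of Lemma \ref{base} and fill one of its two ends with a Seifert surface. The filling is provided by the next lemma.

\begin{lemma}\label{fill}
Let $G$ be a convex surface, disjoint from a nonempty Legendrian link $\Lambda_0$. Suppose that $\Lambda_0\cup\partial G$ is $(1,1)$-cappable, by a cap of Euler characteristic $\chi_0$. Then a stabilization of $\Lambda_0$ has a cap of Euler characteristic $\chi_0+\chi(G)$.
\end{lemma}

\begin{proof}
We simplify $G$ while keeping $\Lambda_0\cup\partial G$ $t$-cappable, starting from $t=(1,1)$. We now use the second cobordism of Lemma \ref{cut}. A cut in a region of sign $\sigma$ then raises $t_{-\sigma}$ by one and adds a $1$-handle to the cap. By (C4), a finger move from a region of sign $\sigma$ lowers $t_\sigma$ by one, and removing a bigon raises an entry of $t$.

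Suppose that $\Gamma$ has closed components. Then one of them, $\gamma$, is adjacent to a region that meets $\partial G$. Let $\sigma$ be the sign of this region, and make a finger move from it across $\gamma$, into a region $Y$. By (C2), $Y$ is not a disk, so it now contains a nonisolating arc. Indeed, if $Y$ has positive genus, or a second boundary circle meeting $\partial G$, take a non-separating arc. Otherwise, take an arc with ends on the tip of the finger that separates $\gamma$ from the other boundary circles of $Y$, which are dividing curves. Cutting along this arc restores $t_\sigma$. Repeating this, we eliminate all closed dividing curves.

Now a component of $G$ that is not a disk contains a non-separating arc disjoint from $\Gamma$. If its graph has a cycle, take an arc parallel to an edge of the cycle. If the graph is a tree, then some region is not a disk, and we take an arc in that region. Cut along such arcs until $G$ is a union of disks. Remove bigons until these disks are standard, and fill their boundaries with $0$-handles.

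The sum of $\chi(G)$ and the Euler characteristic of the cap is constant throughout, and at the end $G$ is empty.
\end{proof}

To apply the lemma we need one spare zigzag of each sign. They will come from two cuts of opposite signs. This is impossible on a convex surface with connected boundary and $\tb=0$, because only one region meets the boundary. The hypothesis $\tb\geq2$ provides a suitable non-convex surface.

For a Legendrian path on a surface whose ends are singular points of the characteristic foliation, the \textit{twisting} is the number of turns of $\xi$ relative to the surface. It lies in $\frac12\Z$ and is additive. A leaf running from a positive singular point to a negative one has twisting $-\frac12$. A leaf running from a negative singular point to a positive one has twisting $+\frac12$.

\begin{lemma}\label{twoarcs}
Suppose that $\tb(K)=2$. There are a stabilization $J$ of $K$, a Seifert surface $G$ of genus $g$ for $J$, and disjoint Legendrian arcs $\delta_+,\delta_-\subset G$ with ends on $J$, such that:
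\begin{itemize}
\item near $\delta_\sigma$, the surface $G$ agrees with a region of sign $\sigma$ of a convex surface;
\item along $J$, the two ends of $\delta_+$ are followed by the two ends of $\delta_-$, and the four successive intervals between these points have twisting $0,-\frac12,0,+\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: a collar.} Use a standard neighborhood of $K$, with form $dz-y\,d\theta$ and $\theta\in\R/2\pi\Z$. Since $\tb(K)=2$, a Seifert surface $\Sigma$ of genus $g$ can be taken to be
\[
(y,z)=(r\cos2\theta,-r\sin2\theta),\qquad r\geq0,
\]
near $K$. With a suitable orientation, its characteristic foliation is directed by
\[
\sin2\theta\,\partial_\theta-3r\cos2\theta\,\partial_r.
\]
There are four saddles $p_j\in K$, at $\theta=j\pi/2$ for $j\in\Z/4$. For even $j$ the saddle is negative, and a separatrix arrives at it from the interior of $\Sigma$. For odd $j$ it is positive, and a separatrix leaves it. Each of the four arcs of $K$ has twisting $+\frac12$.

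On each of these separatrices, create a cancelling pair of singular points by a $C^0$-small perturbation. Do this so that the separatrix $w_j$ now joins $p_j$ to an elliptic point $q_j$, which is a source for even $j$ and a sink for odd $j$. A leaf $R_j$ close to $w_j\cup[p_j,p_{j+1}]\cup w_{j+1}$ then joins $q_j$ and $q_{j+1}$. All $w_j$ and $R_j$ have twisting $-\frac12$. After a perturbation near the $q_j$, the Legendrian curve $R=\bigcup R_j$ is smooth (see \cite{EF} for both perturbations). It cuts $\Sigma$ into a collar $A$ of $K$ and a surface $\Sigma'$.

Make $\Sigma'$ convex. It has two dividing arcs, and $\Gamma$ meets each $R_j$ once. This perturbation and the later ones are chosen to fix $R$ and neighborhoods of the $q_j$. We extend them over $A$, keeping $K$ and the $w_j$ fixed.

\textit{Step 2: no region of $\Sigma'$ is a disk.} Suppose that $X$ is a disk region adjacent to $k\in\{1,2\}$ dividing arcs, with $k$ as small as possible. Fold all regions that are not disks. Let $F$ be $\Sigma'$ with a neighborhood of the closure of $X$ removed. Every component of $F$ meets the dividing set. For $k=1$, the surface $F$ is connected and contains the other dividing arc. For $k=2$, a disk adjacent to $X$ would be a bigon, so the regions adjacent to $X$ have been folded.

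By (C3) we can make $\partial F$ Legendrian. Its total twisting is $k-2$. The surface $Q=\Sigma\setminus F$ then has Legendrian boundary, with
\[
\tb(\partial Q)=2+(k-2)=k,\qquad\chi(Q)=1-k.
\]
This contradicts Bennequin's inequality $\tb(\partial Q)\leq-\chi(Q)$ \cite{Ben}.

\textit{Step 3: the arcs.} Let $X_+$ and $X_-$ be the regions containing $q_0$ and $q_1$. Neither is a disk, and each of their boundary circles contains part of $\Gamma$. So $X_\sigma$ contains a nonisolating arc $\delta_\sigma$ with both ends on $R_0$: take one that is non-separating, or one that separates boundary circles of $X_\sigma$. Make both arcs Legendrian.

Let $G$ be $\Sigma$ minus the quadrilateral bounded by $R_0$, $w_1$, $[p_0,p_1]$ and $w_0$. Its boundary $J$ consists of $R_0$, $w_1$, the other three arcs of $K$, and $w_0$. The twisting between the two ends of $\delta_\sigma$ is zero. From $\delta_+$ to $\delta_-$ along $R_0$ it is $-\frac12$. Along the rest of $J$ it is $-\frac12+\frac32-\frac12=\frac12$.

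Finally, $J$ lies in the standard neighborhood of $K$ and is smoothly isotopic to $K$ there. Every such Legendrian knot is an iterated stabilization of $K$ \cite{Hon,EH,DG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
It is enough to find a stabilization of $K$ with a cap of genus $g$. Such a stabilization has $\rot=0$ and $\tb=1-2g$, and we conclude as in part (b). We may therefore assume that $\tb(K)=2$. Take $J$, $G$ and $\delta_\pm$ from Lemma \ref{twoarcs}.

Consider the angle between $\xi$ and the direction in which $G$ leaves $J$, as a real-valued function on $J$. It can be normalized to be $0$ at the ends of $\delta_+$, and it is then $-\pi$ at the ends of $\delta_-$. After rotating $G$ about $J$ away from these four points, the angle takes values in a small neighborhood of $[-\pi,0]$. So $G$ avoids one of the two Reeb directions along all of $J$. Let $J'$ be a small push-off of $J$ in that direction, with the opposite orientation. It is disjoint from $G$, and $J'\cup J$ has an annulus as a cap by Lemma \ref{base}.

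Let $G'$ be obtained by cutting $G$ along $\delta_+$ and $\delta_-$. Apply the construction of Lemma \ref{cut} in neighborhoods of these arcs that miss $J'$. It gives
\[
J'\cup S_+S_-\partial G'\to J'\cup J.
\]
Thus $J'\cup\partial G'$ is $(1,1)$-cappable, by a cap of Euler characteristic $-2$.

The three components of $\partial G'$ have twisting $0$, $0$ and $-\frac12+\frac12=0$. So $G'$ can be made convex in the complement of $J'$. By Lemma \ref{fill}, a stabilization of $J'$ has a cap of Euler characteristic $-2+\chi(G')=1-2g$. Up to orientation, $J'$ is a stabilization of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $\tb(K')\leq\tb(K)-(4g-2)$. If $\tb(K)\geq2$, then Bennequin's inequality $\tb(K)\leq2g-1$ gives $\tb(K')\leq1-2g$, and Theorem \ref{B}(a) applies. If $\tb(K)=1$, then $\tb(K')\leq3-4g\leq-1-2g$, and Theorem \ref{B}(b) applies.

If $\tb(K)\leq0$, take a convex Seifert surface $\Sigma$ of genus $g$. By \eqref{excess}, the position $(\Sigma,(a,b))$ has $e_+=e_-\geq1$. Reversing the orientation if necessary, assume that $d_+\geq d_-$. Lemma \ref{demand} gives $a\geq d_+$ and $b\geq d_-+1$. Apply Proposition \ref{criterion}(ii) if $d_+\geq1$, and Proposition \ref{criterion}(i) if $d_+=0$. In both cases the position is good, and Proposition \ref{exact} makes the cap exact.
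\end{proof}

\section{A single stabilization}\label{single}

With only one spare zigzag, the others have to be collected from the disk regions, and the order of the moves matters. We choose the order by a one-sided form of the Steinitz lemma. The proof is that of Grinberg and Sevast'yanov \cite{GS}. Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{steinitz}
Let $v_1,\dots,v_N\in\R^2$ have sum $V$, and suppose that $v_i\geq-h$ for all $i$, where $h\geq0$. The vectors can be ordered so that every partial sum is at least $\theta V-2h$ for some $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
Partial sums with at most two terms satisfy the claim with $\theta=0$, so assume $N\geq3$. We construct nested index sets $I_N\supset\dots\supset I_2$, with $|I_k|=k$, each carrying weights $\mu_i\in[0,1]$ such that
\[
\sum_{I_k}\mu_i=k-2,\qquad\sum_{I_k}\mu_iv_i=\frac{k-2}{N}V.
\]
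For $I_N$, take constant weights. Given $I_k$ with $k\geq3$, consider the polytope of weights on $I_k$ that satisfy these equations with $k-3$ in place of $k-2$. It is nonempty, by scaling. At a vertex, at most three weights lie strictly between $0$ and $1$. As the weights sum to $k-3$, one of them is zero. Discard its index to obtain $I_{k-1}$.

Order the vectors so that the $I_k$ are initial segments. Then
\[
\sum_{I_k}v_i=\frac{k-2}{N}V+\sum_{I_k}(1-\mu_i)v_i\geq\frac{k-2}{N}V-2h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $K'=S_\sigma K$. Since $\tb(K)<0$, the knot $K$ has a convex Seifert surface $\Sigma$ of genus $g$. Start from $\Sigma$ with one spare zigzag of sign $\sigma$. By \eqref{excess}, both excesses equal the same number $s\geq50\sqrt g$.

It suffices to reach a position $(F,t)$ with no disk regions and at most $s$ components. In such a position $t_\pm=s+d_\pm(F)$. Turning a component $F_0$ into a standard disk lowers $t_\pm$ by $d_\pm(F_0)+1$. So Proposition \ref{criterion}(i) applies to each component in turn, and the position is good.

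We adopt one convention. If collecting or deleting would leave a component that consists of a single region other than a disk, we fold that region first. The move is then allowed. The resulting component has no disk regions, and we \textit{set it aside}.

\textit{Step 1: a tree with few leaves.} Reduce $\Sigma$ to a tree. If all regions are disks, collect bigons until a standard disk remains, and we are done. Otherwise \textit{prune} the tree, that is, collect bigons until no leaf is a disk. We are again done if this sets the surface aside.

The pruned tree has at most $5g+1$ leaves. To see this, join each leaf to the pruned regions that hung from it, which gives disjoint subtrees. The graph of $\Sigma$ has first Betti number at most $2g$, so at most $4g$ of these subtrees contain an end of a deleted edge. Each of the others is a subsurface of $\Sigma$ that is cut off by one dividing curve and is not a disk. At most one of these is a collar of $\partial\Sigma$, and the rest have positive genus. This proves the bound. Writing $\nu$ for valence, we get
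\begin{equation}\label{valence}
\sum_X\max(0,\nu(X)-2)\leq5g.
\end{equation}

\textit{Step 2: an initial supply of zigzags.} Let $t_\sigma$, $n_\sigma$ and $d_\sigma$ refer to the current position, so that $n_\sigma=s+d_\sigma-t_\sigma$. Put
\[
h_\sigma=d_\sigma/\sqrt g,\qquad H_\sigma=\lceil3h_\sigma\rceil+1.
\]
By Lemma \ref{demand}, $H_++H_-\leq6\sqrt g+4\leq s$. For each sign with $t_\sigma<H_\sigma$, select the $m_\sigma=H_\sigma-t_\sigma$ disks of that sign with the smallest valences. There are enough disks, and
\[
\frac{m_\sigma}{n_\sigma}\leq\frac{H_\sigma}{s+d_\sigma}\leq\frac3{\sqrt g}.
\]

Take the selected disks one at a time, skipping any that have already been collected. Delete all but one of the edges at the disk, collect it, and prune all components. The deletions are allowed because, after pruning, each side of an edge contains a region that is not a disk. A disk of valence $\nu$ adds at most $\nu-1$ components. By \eqref{valence}, the disks of sign $\sigma$ add at most
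\[
m_\sigma\Bigl(1+\frac{5g}{n_\sigma}\Bigr)\leq H_\sigma+15\sqrt g
\]
components. So we add at most $40\sqrt g$ components in all, and now $t_\sigma\geq3h_\sigma+1$ for both signs.

\textit{Step 3: small branches.} Root each remaining tree at a region that is not a disk. Call a vertex \textit{heavy} if, for some $\sigma$, the regions of sign $\sigma$ among it and its descendants have total demand greater than $h_\sigma$. As long as there is a heavy vertex that is not a root, choose one with no heavy descendant. Delete the edge to its parent, and make it the root of the new component.

The subtrees cut off in this way are disjoint, so this happens at most $2\sqrt g$ times. The total number of components is now at most $1+42\sqrt g\leq s$, and it will not increase again. Prune once more. No root is pruned, since a root that is a disk has at least two children whose subtrees have positive demand.

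A \textit{branch} is the subtree formed by a child of a root and its descendants. Every branch contains a region that is not a disk, and has demand at most $h_\sigma$ in sign $\sigma$.

\textit{Step 4: removing the branches.} For the $i$-th branch, let $v_i\in\Z^2$ record the total Euler characteristics of its positive and of its negative regions. Then $v_i\geq-h$, where $h=(h_+,h_-)$. If $t\geq h+(1,1)$, we can peel the whole branch, and this adds $v_i$ to $t$.

There is one exception, the last branch at a root that is a disk. In that case we peel the component down to a region of the branch that is not a disk, and set that region aside. This is possible under the same condition, and it adds at least $v_i$ to $t$.

Let $t^0$ be the supply at the end of Step 3, and let $V=\sum v_i$. Outside the branches, the only regions of positive Euler characteristic are the roots that are disks, and there are at most $2\sqrt g$ of these. So each coordinate of $t^0+V$ is at least $s-2\sqrt g$. Hence both $t^0$ and $t^0+V$ are at least $3h+(1,1)$.

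Remove the branches in the order given by Lemma \ref{steinitz}. Before each removal we have, for some $\theta\in[0,1]$,
\[
t\geq t^0+\theta V-2h\geq h+(1,1).
\]
So every branch can be removed. At the end all components have been set aside, and no disk region remains. The initial position is therefore good, and Proposition \ref{exact} gives an exact cap of $K'$.
\end{proof}

\section{Further problems}\label{further}

The square root in Theorem \ref{C} comes from the ordering argument. Each time the surface is disconnected, the cap gains a handle, and we disconnect it about $\sqrt g$ times to keep the supply of zigzags from running out. We have no obstruction showing that this loss is necessary.

\begin{question}
Does every stabilized Legendrian knot with $\rot=0$ and $\tb\leq-1-2g$ have an exact Lagrangian cap?
\end{question}

Our constructions need an embedded Seifert surface, so they say little about the range between \eqref{nec} and our bounds when $g_4<g$. The convex ribbon surfaces of Breen and Zupan \cite{BZ} may be the right setting for that range.

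\begin{question}
Is there a function $f$ such that every stabilized Legendrian knot with $\rot=0$ and $\tb\leq-f(g_4)$ has an exact Lagrangian cap?
\end{question}

\end{document}
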